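\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Ind}{Ind}

\title{Bi-orderable knot groups with arbitrary Alexander polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every knot in $S^3$ is smoothly concordant to a hyperbolic knot which has the same Alexander module and whose group is bi-orderable. Thus the Alexander polynomial by itself never obstructs bi-orderability. We also show that an untwisted Whitehead double has bi-orderable group exactly when its companion does. Either result answers a question of Ito on knots with trivial Alexander polynomial. Finally, a closed oriented 3-manifold is homology cobordant to a hyperbolic manifold with bi-orderable group if and only if its first Betti number is positive.
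\end{abstract}

\maketitle

\section{Introduction}

A \emph{bi-order} on a group is a total order preserved by multiplication on either side, and a group that has one is \emph{bi-orderable}. Most bi-orders in low-dimensional topology are built lexicographically, from the following elementary observation.

\begin{prop}\label{prop:extension}
Let $N$ be a normal subgroup of $G$. If $G/N$ is bi-orderable and $N$ has a bi-order invariant under conjugation by $G$, then $G$ is bi-orderable.
\end{prop}

The group of a knot $K$ is therefore bi-orderable exactly when the meridian preserves a bi-order of the commutator subgroup. The eigenvalues of the meridian on the homology of that subgroup are the roots of the Alexander polynomial $\Delta_K$, and they have guided the subject from its beginning.

\begin{thm}\label{thm:known}
Let $K$ be a non-trivial knot in $S^3$, of genus $g$.
\begin{enumerate}
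\item \textup{(Perron--Rolfsen \cite{PR03})} If $K$ is fibered and all roots of $\Delta_K$ are real and positive, then the group of $K$ is bi-orderable.
\item \textup{(Clay--Rolfsen \cite{CR12} for fibered knots, Ito \cite{Ito17})} If $\deg\Delta_K=2g$ and the group of $K$ is bi-orderable, then $\Delta_K$ has a positive real root.
\end{enumerate}
\end{thm}

The obstruction (2) also holds for a class of one-relator groups \cite{CGW15}. The criterion (1) was extended in \cite{LRR08,CGW15,Joh20}. For braids, Cai, Clay and Rolfsen \cite{CCR24} and Johnson and Le \cite{JL25} obtained further criteria by passing to an infinite cyclic cover of the punctured disk; the criterion of \cite{JL25} asks that the Burau eigenvalues be positive Puiseux series. All these sufficient conditions order a normal subgroup through its lower central series. They give nothing when $\Delta_K=1$, since the commutator subgroup is then perfect. This leaves a basic question, whose second half was posed by Ito \cite[Section 1]{Ito17}.

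\begin{quest}\label{quest:main}
Which polynomials are Alexander polynomials of non-trivial knots with bi-orderable group? In particular, can such a knot have $\Delta_K=1$?
\end{quest}

Theorem~\ref{thm:known} suggests that a positive real root should be necessary. Our main result is that there is no restriction at all, either on the polynomial or on the concordance class.

\begin{thm}\label{thm:knots}
Every knot in $S^3$ is smoothly concordant to a hyperbolic knot in $S^3$ which has the same Alexander module and whose group is bi-orderable.
\end{thm}

\begin{cor}
Every Alexander polynomial of a knot is realized by a hyperbolic knot with bi-orderable group. In particular, there are bi-orderable hyperbolic knot groups whose commutator subgroup is perfect.
\end{cor}

For $\Delta_K=1$ there are also very familiar examples.

\begin{thm}\label{thm:whitehead}
An untwisted Whitehead double of a knot $K$ has bi-orderable group if and only if $K$ has bi-orderable group.
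\end{thm}

For instance, all iterated untwisted doubles of the figure-eight knot have bi-orderable groups. Our third result concerns closed manifolds. If $\mu:\pi_1(M)\to\Z$ is onto, the \emph{Alexander module} of $(M,\mu)$ is the first homology of the associated infinite cyclic cover, as a module over $\Lambda=\Z[t^{\pm1}]$.

\begin{thm}\label{thm:closed}
A closed connected oriented 3-manifold $M$ is smoothly homology cobordant to a hyperbolic manifold with bi-orderable fundamental group if and only if $b_1(M)>0$. Given a surjection $\mu:\pi_1(M)\to\Z$, the cobordism can be chosen to preserve the Alexander module of $\mu$.
\end{thm}

Hyperbolic representatives of concordance and homology cobordism classes, with no control on orderability, were constructed by Myers \cite{Mye83}. Our starting point is the ordering of Laurent polynomials by an extreme term, as in \cite{CCR24,JL25}. We apply it to the homology of an auxiliary link complement, and show that the resulting filtration by degree survives when knot exteriors are glued to the boundary tori. Gluing along tori does not preserve bi-orderability in general; see \cite{CC25}. A final modification by Dehn twists removes the essential tori.

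\subsection{Organization of the article}
Section~\ref{sec:example} explains the idea on Whitehead doubles, and Section~\ref{sec:prelim} collects facts about ordering trees of groups. Section~\ref{sec:amalgams} contains the algebraic core of the paper and the proof of Theorem~\ref{thm:whitehead}. In Section~\ref{sec:level} we construct the auxiliary links. Theorems~\ref{thm:knots} and \ref{thm:closed} are proved together in Section~\ref{sec:main}. Section~\ref{sec:final} raises two questions.

\section{A motivating example}\label{sec:example}

We write $E(K)$ for the exterior of a knot $K$, and $\ell$ and $m$ for its longitude and meridian. Let $U\cup\eta$ be the Whitehead link, of either handedness, and let $A$ be its group. The exterior of the untwisted double of $K$ is obtained by gluing $E(K)$ to the link exterior, so that $\ell$ is the meridian of $\eta$ and $m$ is the longitude of $\eta$.

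In the infinite cyclic cover $\R^3$ of $S^3\setminus U$, the lifts of $\eta$ form a chain in which neighbors have linking number $\pm1$. The homology of the complement of the chain is a free $\Lambda$-module on a meridian. The class of the longitude is read off from these linking numbers and from its vanishing at $t=1$. We get a surjection
\begin{equation}\label{eq:whitehead}
A\to\Lambda\rtimes\langle t\rangle,\qquad \ell\mapsto1\in\Lambda,\qquad m\mapsto\pm(t-2+t^{-1})\in\Lambda.
\end{equation}

Order $\Lambda$ by the sign of the leading coefficient. Then $\ell$ is infinitesimal compared with $m$, because it has smaller degree. If the group of $K$ is bi-orderable, it too has a bi-order in which $\ell$ is infinitesimal compared with $m$, because $\ell$ lies in the commutator subgroup. So the two sides of the torus are compatible.

Gluing in $E(K)$ turns each monomial into a product of commutators, which is why the double has trivial Alexander module. We will see that the filtration by degree nevertheless persists, as a bi-infinite chain of normal subgroups of the commutator subgroup which is shifted by $t$. No step of the chain is fixed by $t$, so no eigenvalue ever has to be positive.

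\section{Preliminaries}\label{sec:prelim}

\subsection{Isolated subgroups}
Bi-orderability passes to subgroups, direct products and increasing unions. Roots in a bi-orderable group are unique: if $g^n=h^n$ with $n\neq0$, then $g=h$. A subgroup $C\le G$ is \emph{isolated} if $g^n\in C$ with $n\ne0$ implies $g\in C$. The following lemma is standard; compare \cite[Section 2]{CZ16}.

\begin{lem}\label{lem:isolated}
Let $C$ be an abelian subgroup of a bi-orderable group $G$.
\begin{enumerate}
\item If $C$ is isolated, then the set $G/C$ has a $G$-invariant total order.
\item If $C$ is divisible, or if some homomorphism $f$ defined on $G$ maps $C$ injectively onto an isolated subgroup, then $C$ is isolated.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $Z$ be the centralizer of a subset $Y\subset G$. Well-order $Y$ and order $G^Y$ lexicographically. The injection $gZ\mapsto(gyg^{-1})_{y\in Y}$ gives $G/Z$ an invariant order. Take $Y=C$, and let $Z_0$ be the center of $Z$. The same argument orders $Z/Z_0$, and $Z_0/C$ is torsion-free abelian. Combine the three orders lexicographically.

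(2) Suppose $g^n\in C$. In the first case choose $c\in C$ with $c^n=g^n$. In the second choose $c\in C$ with $f(c)=f(g)$; again $c^n=g^n$. So $g=c$.
\end{proof}

\subsection{Trees of groups}
Let $N$ be a free group of any rank, and fix a totally ordered basis of $H_1(N;\R)$. An automorphism of $N$ is \emph{positively triangular} if, for some order-preserving permutation $\pi$ of the basis, it sends each basis vector $v$ to a positive multiple of $\pi(v)$ plus a combination of basis vectors larger than $\pi(v)$. We use the following form of the method of Magnus and Perron--Rolfsen.

\begin{thm}[{\cite[Theorem 3.5]{CCR24}}]\label{thm:magnus}
There is a bi-order on $N$ invariant under all positively triangular automorphisms.
\end{thm}

The next two results are in the spirit of Bergman's work on amalgams \cite{Ber90} and of the orderings of trees in \cite{ADS15}.

\begin{lem}\label{lem:freekernel}
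Let $G$ be the fundamental group of a tree of groups with abelian edge groups. Let $f:G\to Q$ be a homomorphism to a bi-orderable group which is injective on each vertex group and sends each edge group to an isolated subgroup. Then $G$ is bi-orderable.
\end{lem}

\begin{proof}
We may assume that $f$ is onto. Its kernel $D$ acts freely on the Bass--Serre tree, so $D$ is the fundamental group of the quotient graph. Orient the edges $G$-invariantly. The edge set of the quotient graph is a disjoint union of sets $Q/f(C)$, where $C$ is an edge group. By Lemma~\ref{lem:isolated} it has a $Q$-invariant order.

Reading the edges along a loop embeds $D$ in the free group on this edge set. Conjugation by $g\in G$ extends to an automorphism of that free group, namely the permutation of the basis by $f(g)$ followed by an inner automorphism. By Theorem~\ref{thm:magnus}, $D$ has a $G$-invariant bi-order. Now apply Proposition~\ref{prop:extension}.
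\end{proof}

\begin{prop}\label{prop:pullback}
Consider two trees of groups with the same underlying tree and the same abelian edge groups, with vertex groups $G_v$ and $\bar G_v$ and fundamental groups $G$ and $\bar G$. Suppose that
\begin{enumerate}
\item there are surjections $G_v\to\bar G_v$ restricting to the identity on edge groups;
\item each edge group is isolated in the adjacent groups $\bar G_v$;
\item $\bar G$ and all the $G_v$ are bi-orderable.
\end{enumerate}
Then $G$ is bi-orderable, and the edge groups are isolated in $G$.
\end{prop}

\begin{proof}
Let $\mathcal T$ and $\bar{\mathcal T}$ be the Bass--Serre trees. Suppose that a non-zero power of $g\in\bar G$ fixes an edge $e$. Then $g$ fixes a vertex, and the power fixes the path from this vertex to $e$. By (2), $g$ fixes the edges of the path one after another. So the edge groups are isolated in $\bar G$.

By Lemma~\ref{lem:isolated}, the edges of $\bar{\mathcal T}$ have an invariant order. Orient them invariantly. For distinct vertices $x,y$, put $x<y$ if the path from $x$ to $y$ traverses its largest edge in the positive direction. This is transitive, because paths add as 1-chains. So the vertices of $\bar{\mathcal T}$ have an invariant order too.

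Let $N=\ker(G\to\bar G)$, and let $N_y$ be the stabilizer in $N$ of a vertex $y$ of $\mathcal T$. The group $N$ acts on $\mathcal T$ with trivial edge stabilizers and with quotient the tree $\bar{\mathcal T}$. Hence it is the free product of the groups $N_{\tilde x}$, where $x\mapsto\tilde x$ is a lift of $\bar{\mathcal T}$ to $\mathcal T$. Let $D$ be generated by all the subgroups $[N_y,N_z]$ for which $y$ and $z$ have different images in $\bar{\mathcal T}$. Then $D$ is normal in $G$, and
\[
N/D=\bigoplus_x N_{\tilde x}.
\]
Fix a bi-order on each $G_v$. By restriction and conjugation we obtain a $G$-equivariant family of bi-orders on the groups $N_y$. Two lifts of $x$ differ by an element of $N$, which acts on the summand $N_{\tilde x}$ by an inner automorphism. So they induce the same bi-order on that summand. It follows that the lexicographic order on $N/D$ is $G$-invariant, and $G/D$ is bi-orderable.

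The vertex groups inject into $G/D$, and the edge groups are isolated there by Lemma~\ref{lem:isolated}(2). So $G$ is bi-orderable by Lemma~\ref{lem:freekernel}. The last assertion follows from Lemma~\ref{lem:isolated}(2).
\end{proof}

\section{Ordering amalgams via degrees}\label{sec:amalgams}

Given a group $A$ and groups $B_i$ sharing subgroups $C_i$ with $A$, we write $\St(A;B_i)$ for the result of amalgamating every $B_i$ to $A$ along $C_i$. The underlying tree is a star with center $A$ and leaves $B_i$.

\subsection{A Lie group attached to the figure-eight knot}
The group of the figure-eight knot $4_1$ is $\langle a,b\rangle\rtimes\langle m\rangle$, with $\langle a,b\rangle$ free and $\ell=[a,b]$. The eigenvalues of $m$ on homology are $\lambda^{\pm1}=(3\pm\sqrt5)/2$. The two-step nilpotent quotient of $\langle a,b\rangle$ is a lattice in the real Heisenberg group $\mathrm{Heis}$, and its center is generated by $\ell$. The action of $m$ extends to $\mathrm{Heis}$. On the Lie algebra it is $\operatorname{diag}(\lambda,\lambda^{-1},1)$ in a basis $x,y,[x,y]$, so it lies in a one-parameter group of automorphisms. Put
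\[
\mathcal H=\mathrm{Heis}\rtimes\R m.
\]
This group has a normal series with factors $\R$ on which it acts by positive scalars, so it is bi-orderable. It contains $\R\ell\oplus\R m$, with $\R\ell$ central. The image $\bar B$ of the figure-eight group in $\mathcal H$ satisfies
\begin{equation}\label{eq:lattice}
\bar B\cap(\R\ell\oplus\R m)=\Z\ell\oplus\Z m.
\end{equation}

\subsection{The amalgamation theorem}
Let $\K$ be $\Z$ or $\R$, let $k\geq1$, and put
\[
V=\K[u^{\pm1}],\qquad W_{\K,k}=V\rtimes\langle t\rangle,\qquad tvt^{-1}=u^kv .
\]
The \emph{degree} of a non-zero element of $V$ is its largest exponent.

\begin{thm}\label{thm:amalgam}
For $1\le i\le q$, let $\ell_i,m_i\in V$ be non-zero elements whose leading coefficients are units of $\K$, and suppose that $\deg\ell_i<\deg m_i$. Put $C_i=\K\ell_i\oplus\K m_i$. Assume that either
\begin{enumerate}
\item[(a)] $\K=\Z$, $k=q=1$, and $B_1$ is the group of a non-trivial knot and is bi-orderable; or
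\item[(b)] $\K=\R$, and each $B_i$ is a copy of $\mathcal H$.
\end{enumerate}
Embed $C_i$ in $B_i$ by $\ell_i\mapsto\ell$ and $m_i\mapsto m$. Then $G=\St(W_{\K,k};B_i)$ is bi-orderable.
\end{thm}

\begin{proof}
In both cases there is a retraction $\rho_i:B_i\to\K m_i$ which kills $\K\ell_i$. Also $C_i$ is isolated in $B_i$. In case (b) this holds because $C_i$ is divisible. In case (a), uniqueness of roots shows that a root of an element of $C_1$ commutes with $C_1$, and the peripheral subgroup of a knot group is maximal abelian.

Let $\Gamma$ be the kernel of the map $G\to\langle t\rangle$ which kills $V$ and the $B_i$. Then $\Gamma=\St(V;B_\nu)$, where $\nu=(i,j)$ with $j\in\Z$, $B_\nu=t^jB_it^{-j}$ and $C_\nu=u^{kj}C_i$. Define $\ell_\nu$, $m_\nu$ and $\rho_\nu$ by conjugation, and put $d(\nu)=\deg\ell_\nu$.

\smallskip
\emph{Step 1: truncations of $\Gamma$.} Let $V_n$ be the quotient of $V$ by the span of the $u^p$ with $p<n$. We identify it with the span of the remaining monomials. If $d(\nu)\ge n$, then $C_\nu$ embeds in $V_n$ as a direct summand, by the hypotheses on degrees and leading coefficients. Put
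\[
\Gamma_n=\St(V_n;\,B_\nu,\ d(\nu)\ge n).
\]
The projection $V\to V_n$ extends to a surjection $\Gamma\to\Gamma_n$. On $B_\nu$ it is the identity if $d(\nu)\geq n$, and otherwise it is $\rho_\nu$ followed by the projection. Let $N_n$ be its kernel. Then
\[
N_n\subset N_{n+1},\qquad tN_nt^{-1}=N_{n+k},\qquad\bigcup_nN_n=\Gamma,\qquad\bigcap_nN_n=1.
\]
The third property holds because each element of a vertex group dies for large $n$. For the fourth, note that a reduced word in $\Gamma$ involves finitely many elements of $V$ and finitely many $\nu$. It remains reduced in $\Gamma_n$ once $n$ is below all exponents occurring in those elements and in the corresponding $\ell_\nu$ and $m_\nu$.

\smallskip
\emph{Step 2: the group $\Pi_n=\St(V_n;\,B_\nu,\ d(\nu)=n)$ is bi-orderable.} There are finitely many $\nu$ with $d(\nu)=n$, and we may assume that there is at least one. For each of them write $V_n=C_\nu\oplus V^\nu$. The group $B_\nu\times V^\nu$ contains both $B_\nu$ and $V_n$, and $C_\nu$ is isolated in it. In case (a) there is only one such $\nu$, and Lemma~\ref{lem:freekernel} applies.

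In case (b), every $\R\ell_\nu$ with $d(\nu)=n$ has the same image $Z=\R u^n$ in $V_n=Z\oplus V_{n+1}$. Thus
\[
B_\nu\times V^\nu=\mathrm{Heis}_\nu\rtimes V_{n+1},
\]
where $V_{n+1}$ acts trivially on the center $Z$ of $\mathrm{Heis}_\nu$, and by positive diagonal matrices on $\mathrm{Heis}_\nu/Z=\R^2$. Let $P$ be the central product of the groups $\mathrm{Heis}_\nu$ over $Z$. Then $P\rtimes V_{n+1}$ is bi-orderable, by Proposition~\ref{prop:extension} applied to the series $Z\subset P$. It contains $V_n$ and all these $B_\nu$ compatibly, and the $C_\nu$ are divisible. Again Lemma~\ref{lem:freekernel} applies.

\smallskip
\emph{Step 3: each $\Gamma_n$ is bi-orderable.} It is the increasing union of the groups $\Gamma_{n,r}=\St(V_n;\,B_\nu,\ n\le d(\nu)<r)$. Fix $r$ and use downward induction on $n$, starting from $\Gamma_{r,r}=V_r$. For $n<r$ we have
\begin{align*}
\Gamma_{n,r}&=\St(\Pi_n;\,B_\nu,\ n<d(\nu)<r),\\
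\Gamma_{n+1,r}&=\St(V_{n+1};\,B_\nu,\ n<d(\nu)<r).
\end{align*}
The retractions $\rho_\nu$ with $d(\nu)=n$ extend $V_n\to V_{n+1}$ to a surjection $\Pi_n\to V_{n+1}$, which is the identity on the edge groups of these two stars. By Step 2 and Proposition~\ref{prop:pullback}, $\Gamma_{n,r}$ is bi-orderable.

\smallskip
\emph{Step 4: shifting.} Fix any bi-order on $\Gamma_0=\Gamma/N_0$. For each $g\neq1$ in $\Gamma$ there is a unique $j$ with $t^{-j}gt^j\in N_k\setminus N_0$. Call $g$ positive if this element is positive in $\Gamma_0$. This is the lexicographic order for the chain $(N_{kj})_{j\in\Z}$, with a $\Gamma$-invariant bi-order on each step. It is therefore a bi-order on $\Gamma$, and it is $t$-invariant by construction. Proposition~\ref{prop:extension} completes the proof.
\end{proof}

\subsection{Applications to satellites}

\begin{proof}[Proof of Theorem~\ref{thm:whitehead}]
We may assume that $K$ is non-trivial. Let $B$ be its group. The group of the double is $\St(A;B)$, with $A$ as in Section~\ref{sec:example}. It contains $B$, which gives one implication.

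Conversely, suppose that $B$ is bi-orderable. By \eqref{eq:whitehead} and Theorem~\ref{thm:amalgam}(a), $\St(W_{\Z,1};B)$ is bi-orderable. The Whitehead link group $A$ is bi-orderable \cite[Theorem B.1]{KR18}. Apply Proposition~\ref{prop:pullback} to \eqref{eq:whitehead} and the identity of $B$.
\end{proof}

For the rest of the paper we put $J=4_1\#4_1$. This knot is slice and fibered, and its group is bi-orderable by Theorem~\ref{thm:known}(1).

\begin{cor}\label{cor:gluing}
Let $X$ be a compact 3-manifold with bi-orderable fundamental group. Let $T_1,\dots,T_q$ be boundary tori, and let $\ell_i,m_i$ be a basis of $\pi_1(T_i)$. Suppose that a homomorphism $w:\pi_1(X)\to W_{\Z,k}$ maps each $\pi_1(T_i)$ isomorphically onto a direct summand of the abelian group $\Z[u^{\pm1}]$, and that $\deg w(\ell_i)<\deg w(m_i)$. Glue a copy of $E(J)$ to each $T_i$ by $\ell=\ell_i$ and $m=m_i$. Then the resulting manifold has bi-orderable fundamental group, in which each $\pi_1(T_i)$ is isolated.
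\end{cor}

\begin{proof}
Let $C_i$ be the real span of $w(\pi_1(T_i))$, and let $\bar A$ be the image of $w$. Then $\bar A\cap C_i=w(\pi_1(T_i))$. By \eqref{eq:lattice} and normal forms, $\St(\bar A;\bar B,\dots,\bar B)$ embeds in $\St(W_{\R,k};\mathcal H,\dots,\mathcal H)$. So it is bi-orderable by Theorem~\ref{thm:amalgam}(b). Its edge groups are isolated in its vertex groups, since the $C_i$ are isolated in the larger ones.

Abelianizing one summand maps the group of $J$ onto that of $4_1$, and hence onto $\bar B$, preserving $\ell$ and $m$. Now apply Proposition~\ref{prop:pullback}.
\end{proof}

\section{Level links}\label{sec:level}

Let $S$ be a compact connected oriented surface with $\chi(S)<0$ and at most one boundary component. A \emph{level} of $S\times S^1$ is a surface $S\times\{\theta\}$. A curve in a level is framed by the level, and surgery with this framing is \emph{level surgery}.

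\begin{defi}
A \emph{level link} is a link in $S\times S^1$ with components $c_i\times\{\theta_i\}$, $1\le i\le k$, such that
\begin{enumerate}
\item[(L1)] the curves $c_i$ are pairwise non-isotopic and fill $S$;
\item[(L2)] each $c_i$ has algebraic intersection number $\langle c_i,c_j\rangle=\pm1$ with some $c_j$;
\item[(L3)] each level contains at most two components, and their union does not separate it.
\end{enumerate}
\end{defi}

We write $X$ for the exterior of the link and $T_i$ for its $i$-th boundary torus. On $T_i$, let $\ell_i$ be the level framing and $m_i$ the meridian. We write $\eta_i$ for the core of the $i$-th solid torus after level surgery. Its meridian is $\ell_i$.

\subsection{Existence}

\begin{lem}\label{lem:closedlevel}
Let $M$ be a closed connected oriented 3-manifold and let $\mu:\pi_1(M)\to\Z$ be onto. Then $M$ is obtained by level surgery on a level link, with $\mu$ induced by the projection to $S^1$.
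\end{lem}

\begin{proof}
Represent $\mu$ by a connected surface $\Sigma$. Cutting $M$ along $\Sigma$ gives a union of two compression bodies along a Heegaard surface $S_0$, which we take of genus at least two. Both are $\Sigma\times I$ with the same number of 1-handles. So cutting $M$ along $S_0$ instead gives the double of a compression body along $\Sigma$. This double is obtained from $S_0\times I$ by level surgery on the belt circles of the 1-handles.

The map which reglues $S_0$ is a product of Dehn twists about non-separating curves, and each twist can be realized by a surgery. Hence $M$ is obtained from $S_0\times S^1$ by surgery on non-separating curves $z_j$ at distinct levels $\theta_j$, with coefficients $n_j\in\{0,\pm1\}$ relative to the levels. After adding cancelling pairs of twists, we may assume that the $z_j$ fill $S_0$. Put them in minimal position.

For each $j$ choose a small disk $U_j\subset S_0$ which meets $z_j$ in an arc and misses the other curves. Form $S$ by replacing each $U_j$ with a once-punctured torus $H_j$. Let $a_j,b_j\subset H_j$ be curves meeting once, and place them at the levels $\theta_j-\epsilon$ and $\theta_j+\epsilon$. Level surgery on $a_j$ and $b_j$ adds a pair of 2-handles to each of the two copies of $H_j\times I$ between these levels, turning it into $U_j\times I$. So it turns $H_j\times S^1$ back into $U_j\times S^1$, and $H_j\times\{\theta_j\}$ becomes the disk $U_j\times\{\theta_j\}$ with a standard handle attached.

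Let $z_j'\subset S\times\{\theta_j\}$ be the connected sum of $z_j$ with the torus curve of class $a_j\pm n_jb_j$. On the standard handle this torus curve is unknotted, and for the right sign its surface framing is $n_j$. Therefore level surgery on all the curves $a_j,z_j',b_j$ yields $M$.

We have $\langle a_j,b_j\rangle=\pm1$ and $\langle z'_j,b_j\rangle=\pm1$, and the levels are distinct. This gives (L2) and (L3). The homology classes of the curves are distinct up to sign. An essential curve missing all $a_j$ and $b_j$ can be moved into $S_0\setminus\bigcup U_j$. There it crosses one of the arcs $z_j\setminus U_j$, since these are in minimal position and cut that surface into disks. This gives (L1).
\end{proof}

For knots we need the $\eta_i$ to form an unlink. Let $D_\theta$, $\theta\in S^1$, be the pages of the open book of $S^3$ whose binding is the unknot. A \emph{flat basket} is the union of $D_0$ and finitely many disjoint bands, each a neighborhood of a chord in some other page. Furihata, Hirasawa and Kobayashi \cite{FHK08} proved that every link is the boundary of a flat basket.

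\begin{lem}\label{lem:knotlevel}
The exterior of any knot $K\subset S^3$ is obtained by level surgery on a level link, with the abelianization induced by the projection to $S^1$, and with the following further properties.
\begin{enumerate}
\item Each occupied level contains exactly two components, joined by an arc $\delta_p$ in that level. Here $p$ indexes the occupied levels.
\item The curves $m_i$ bound disjoint disks $\Omega_i$ in the exterior of $\bigcup\eta_i$ in $S^3$, and these disks miss all the arcs $\delta_p$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a flat basket for $K$ with its bands in distinct pages. We modify it by the following move. Add a band along any chord $\beta$, and add a band in a different page along a very short chord $\beta'$ around one endpoint of $\beta$. Sweeping $\beta'$ to $D_0$, in the direction that avoids the page of $\beta$, gives a compressing disk. The compression removes the second band and frees one end of the first, which then retracts. So the move does not change the boundary knot.

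By such moves we arrange that the crossing graph of the chords is non-empty and connected. Number the chords $1,\dots,2g$; their number is even because $K$ is a knot. For each odd $p$ make one more move, where $\beta$ is a short chord around an endpoint of chord $p+1$ lying in the page of chord $p$, and $\beta'$ lies in the page of chord $p+1$. Now every occupied page contains exactly two chords, which are disjoint, and the crossing graph is still connected.

Let $S$ be the basket, regarded as an abstract surface. Let $c_i$ be the core of the $i$-th band, closed up by the corresponding chord in $D_0$, and let $\theta_i$ be the angle of the page of that band. The $c_i$ form a basis of $H_1(S)$, and any two meet at most once. Since the crossing graph is connected, their complement consists of disks and a collar of $\partial S$. So (L1)--(L3) hold.

Consider the open book with page $S$ and trivial monodromy. The exterior of its binding is $S\times S^1$, and the circles $\{\mathrm{pt}\}\times S^1$ in its boundary are meridians. It has a Kirby diagram drawn on the open book $(D_\theta)$, with one 1-handle for each band, attached at the two ends of its chord. The curve $c_i\times\{\theta_i\}$ appears as that chord in $D_{\theta_i}$, so level surgery cancels the 1-handles. Sliding the two strands of the binding off the $i$-th 1-handle replaces them by two parallel copies of the chord in $D_{\theta_i}$. Thus the surgered manifold is $S^3$, and the binding becomes the boundary $K$ of the basket.

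Let $e_i\subset S$ be the co-core of the $i$-th band. The annulus $e_i\times S^1$ meets the level link in one point, on the $i$-th component. Puncture it there and cap its two ends with meridian disks of $K$. This gives $\Omega_i$. Choose each $\delta_p$ in the copy of $D_0$ in its level.
\end{proof}

\subsection{The exterior of a level link}

\begin{lem}\label{lem:X}
The exterior $X$ of a level link is hyperbolic, and $\pi_1(X)$ is bi-orderable.
\end{lem}

\begin{proof}
The occupied levels meet $X$ in incompressible surfaces which cut it into copies of $S\times I$. So $X$ is irreducible. Let $T$ be an incompressible torus meeting these surfaces minimally. It is cut into annuli, each of which is either vertical or parallel to an annulus in a level containing some $c_i$. All curves of intersection are isotopic in $S$ to one curve $x$.

If all the annuli are vertical, then $x$ can be isotoped off every $c_i$. So $x$ is peripheral, and $T$ is parallel to $\partial S\times S^1$. Otherwise $x$ is isotopic to $c_i$ for a unique $i$. A maximal chain of vertical annuli would then run from the level of $c_i$ all the way around $S^1$, which (L2) forbids. So $T$ lies near $c_i$ and is parallel to $T_i$. An occupied level gives an incompressible surface of negative Euler characteristic missing some boundary torus, so $X$ is not Seifert fibered. By Thurston's hyperbolization theorem for Haken manifolds \cite{Thu82}, $X$ is hyperbolic.

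Let $Q_0=\pi_1(S)\times\Z$, which is bi-orderable. The kernel of $\pi_1(X)\to Q_0$ is the fundamental group of $\widetilde S\times\R$ with a family of horizontal lines removed. Cut along intermediate levels, and then along vertical strips between the lines. Van Kampen's theorem shows that the kernel is free, with a basis containing one meridian for each line. So its homology has a basis permuted by $Q_0$ as the set $\bigsqcup_iQ_0/\langle c_i\rangle$. Each $\langle c_i\rangle$ is isolated, as $c_i$ is an essential simple curve. Lemma~\ref{lem:isolated}, Theorem~\ref{thm:magnus} and Proposition~\ref{prop:extension} finish the proof.
\end{proof}

\begin{prop}\label{prop:M1}
Let $M_1$ be obtained from $X$ by gluing a copy of $E(J)$ to each $T_i$, with $\ell=\ell_i$ and $m=m_i$. Then $\pi_1(M_1)$ is bi-orderable, and each $\langle m_i\rangle$ is isolated in it.
\end{prop}

\begin{proof}
After perturbing and renumbering, we may suppose in this proof that $\theta_i=i/k\in\R/\Z$. The infinite cyclic cover of $X$ is the exterior of the curves $c_n\times\{n/k\}$ in $S\times\R$, where $n\in\Z$ and $c_{n+k}=c_n$. Orient the curves periodically, and let $A_n$ be the part of the annulus $c_n\times[n/k-1,\,n/k]$ which lies in the cover. Intersection numbers define a map
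\[
w(x)=\sum_n(x\cdot A_n)\,u^n
\]
from the first homology of the cover to $\Z[u^{\pm1}]$. It turns the deck transformation into multiplication by $u^k$, so it extends to a homomorphism $w:\pi_1(X)\to W_{\Z,k}$.

A small meridian of $c_i$ meets only $A_i$ and $A_{i+k}$. A level push-off of $c_i$ meets only the $A_n$ with $i<n<i+k$. Hence
\[
w(m_i)=\pm(u^{i+k}-u^i),\qquad w(\ell_i)=\pm\sum_{i<n<i+k}\langle c_i,c_n\rangle\,u^n .
\]
These elements have disjoint supports, and by (L2) each has a coefficient $\pm1$. So they span a direct summand of rank two. Since $\deg w(\ell_i)<\deg w(m_i)$, Corollary~\ref{cor:gluing} applies.
\end{proof}

\section{Proof of the main theorems}\label{sec:main}

Let $M$ be a knot exterior, or a closed manifold with a surjection $\mu$. Present it as in Lemma~\ref{lem:knotlevel} or Lemma~\ref{lem:closedlevel}. In the closed case each occupied level contains one curve, and we let $\delta_p$ be an arc in the level joining the two sides of that curve.

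The manifold $M_1$ of Proposition~\ref{prop:M1} is obtained from $M$ by replacing a neighborhood of each $\eta_i$ with $E(J)$. It has bi-orderable group, but it is toroidal. To remove the tori we add a second copy of $J$ and perform Dehn twists modeled on those of Stallings \cite{Sta78}.

\subsection{The construction}\label{subsec:construction}
Write $E(4_1)$ as a ball $B^3$ with a neighborhood of a knotted arc removed, and let $F_0$ be its fiber. As $4_1$ is isotopic to its reversed mirror image,
\[
\mathcal E=E(4_1)\times I\subset B^3\times I
\]
is the exterior of the standard slice disk for $J$. It fibers over the circle with fiber $F_0\times I$. We have $\partial\mathcal E=E(J)\cup(D^2\times S^1)$ and $\partial(F_0\times I)=F\cup D^2$, where $F$ is the fiber of $J$.

Let $a\subset F_0$ be an arc with both ends on $\partial B^3$ which runs once over one of the two Hopf bands of $F_0$. It is essential in $F_0$ and unknotted in $B^3$. So $a\times I$ is a boundary-parallel disk in the 4-ball, and its boundary $\sigma$ is an unknot lying on $F$.

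Let $\gamma_i\subset M_1$ be a copy of $m_i$ in the middle of a collar of $T_i$ in $E(J)$. Replacing a neighborhood of each $\gamma_i$ with a second copy of $E(J)$ gives
\[
M_2=X\cup E_1\cup\dots\cup E_k,\qquad E_i\cong E(J\#J).
\]
The level containing $c_i$ meets $T_i$ in two copies of $\ell_i$, which we call \emph{seams}. For $r=1,2$, cap off the seams in $M_r$ by disjoint fibers of the attached knot exteriors. The occupied levels then give a two-sided surface $R_r\subset M_r$, with one component for each $p$. The surface $R_2$ is obtained from $R_1$ by replacing a disk around each point of $R_1\cap\bigcup\gamma_i$ with a copy of $F$.

A cap of $R_2$ is the union of a five-holed sphere $P$ and four copies $F_1,\dots,F_4$ of $F_0$. We number them so that $F_3$ and $F_4$ lie in the new copy of $F$. The curve $\sigma$ meets each of $F_3$ and $F_4$ in an essential arc, and meets $P$ in two arcs. Attach to $\sigma$ an embedded \emph{tail} as follows. It starts on one of the two arcs of $\sigma\cap P$ and runs through $P$ to $F_2$. It follows an essential arc of $F_2$ and runs through $P$ to $F_1$. It then follows an essential arc of $F_1$ and runs through $P$ to the seam.

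Place a copy of $\sigma$ with its tail in each of the two caps at the ends of $\delta_p$. Let $\alpha_p\subset R_2$ be the band sum of the two copies of $\sigma$ along the two tails and $\delta_p$. Finally, let $M'$ be obtained by cutting $M_2$ along $R_2$ and regluing by one Dehn twist about each $\alpha_p$.

All the arcs into which $\alpha_p$ is cut by the curves $\partial P$ are essential. In either of the two caps that it visits, its arcs in $P$ connect all five boundary components, so they cut $P$ into disks. Consequently:
\begin{enumerate}
\item[($*$)] in a cap visited by $\alpha_p$, every simple closed curve of $P$ that does not bound a disk has positive geometric intersection number with $\alpha_p$.
\end{enumerate}
This includes the seam. Every $E_i$ contains a visited cap.

\subsection{Blocks and walls}
A \emph{block} is a component $Y$ of $M_r$ cut along $R_r$. It consists of $S\times I$ and copies of $(\text{cap})\times I$, attached along annuli in $S\times\partial I$. In particular it is irreducible. In the universal cover $\widetilde Y$ these annuli lift to \emph{strips}, which cut $\widetilde Y$ into product \emph{regions}. The dual graph is a tree $\mathcal T_Y$. A \emph{wall} is a component of the preimage of $R_r$ in $\widetilde Y$. The edges of the strips cut the walls into simply connected \emph{faces}.

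\begin{lem}\label{lem:blocks}
\begin{enumerate}
\item The dual graph of the faces of a wall embeds in $\mathcal T_Y$. In particular $R_r$ is $\pi_1$-injective.
\item $\pi_1(Y)$ contains no subgroup $\Z^2$.
\item If an element of $\pi_1(Y)$ preserves two distinct walls, then the corresponding loops in $R_r$ can be homotoped off the seams.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The two edges of a strip lie in different faces of each adjacent region. So the map from the dual graph to the tree $\mathcal T_Y$ is locally injective, and hence is an embedding. Walls are therefore simply connected.

(2) The boundary subgroup of a cap is malnormal, so a non-trivial element fixes no path of length three in $\mathcal T_Y$. A subgroup $\Z^2$ would therefore fix a vertex. But the vertex groups are fundamental groups of surfaces of negative Euler characteristic.

(3) Otherwise the element has an axis in $\mathcal T_Y$, which lies in the subtrees of both walls. The axis crosses some region $\widetilde S\times I$, entering and leaving through different strips. Each of the two walls contains a face of this region adjacent to both strips. There is at most one such face, so the walls coincide.
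\end{proof}

\subsection{Bi-orderability}

\begin{prop}\label{prop:orderable}
The group $\pi_1(M')$ is bi-orderable.
\end{prop}

\begin{proof}
Put $Q=\pi_1(M_1)$. In the universal cover of $M_1$, replace the tube $D^2\times\R$ around each lift of each $\gamma_i$ with the infinite cyclic cover $F\times\R$ of $E(J)$. This gives a regular cover $\widehat M_2$ of $M_2$ with deck group $Q$. It is a tree of modified blocks $\widehat Y$, glued along modified walls $\widehat R$. The curves $\alpha_p$ lift to closed curves, because $\sigma$ does. Regluing by the twists about all these lifts gives a regular cover $\widehat M'$ of $M'$ with deck group $Q$. Put $N=\pi_1(\widehat M')$.

We first show that $N$ is free. The modifications take place in the lifts of the collars of the $T_i$, which are thickened strips. Let $\Sigma_\infty$ be $\R\times I$ with a row of disks replaced by copies of $F$. Each thickened strip becomes $\Sigma_\infty\times I$, and the rest of a block consists of simply connected regions. So $\pi_1(\widehat Y)$ is a free product of copies of the free group $\pi_1(\Sigma_\infty)$, one for each edge of $\mathcal T_Y$. By Lemma~\ref{lem:blocks}(1), $\pi_1(\widehat R)$ is the free factor corresponding to a subtree. Thus $N$ is the fundamental group of a tree of free groups in which each edge group is a free factor of both adjacent vertex groups. Adding one vertex at a time extends a free basis, so $N$ is free.

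We next describe $H_1(N)$, with real coefficients throughout. Let
\[
\mathcal L=\ker\bigl(H_1(F)\to H_1(F_0\times I)\bigr).
\]
This is a Lagrangian subspace which contains $[\sigma]$ and is invariant under the monodromy of $J$. By Mayer--Vietoris, $H_1(N)$ is the cokernel of a $Q$-equivariant map
\[
\partial:\bigoplus H_1(\widehat R)\to\bigoplus H_1(\widehat Y).
\]
The source has one summand $H_1(F)$ for each point at which a lift of some $\gamma_i$ crosses a wall. The target has one for each arc in which such a lift crosses a block. On both sides consider the submodule formed by the copies of $\mathcal L$.

In a wall this submodule is isotropic and contains the classes of all lifts of $\alpha_p$. The twists therefore act trivially on the submodule and on the quotient by it. So $\partial$ preserves the submodules, and the maps it induces on submodules and on quotients are the same as for $\widehat M_2$. These maps are injective, since each wall injects into the adjacent blocks and the dual graph is a tree. Their cokernels have one summand $\mathcal L$, respectively $H_1(F)/\mathcal L$, for each lift of each $\gamma_i$. The snake lemma gives an exact sequence of $Q$-modules
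\[
0\to\bigoplus_i\Ind_{\langle\gamma_i\rangle}^Q\mathcal L\to H_1(N)\to\bigoplus_i\Ind_{\langle\gamma_i\rangle}^Q\bigl(H_1(F)/\mathcal L\bigr)\to0 .
\]

Here $\gamma_i$ acts by the monodromy of $J$, which is diagonalizable with eigenvalues $\lambda^{\pm1}>0$. So each outer term has a basis which is indexed by copies of the sets $Q/\langle\gamma_i\rangle$ and is permuted by $Q$ up to positive scalars. These sets have invariant orders, by Proposition~\ref{prop:M1} and Lemma~\ref{lem:isolated}. Lift the basis of the quotient to $H_1(N)$, and place it before the basis of the submodule. Then $\pi_1(M')$ acts on $N$ by positively triangular automorphisms. Theorem~\ref{thm:magnus} and Proposition~\ref{prop:extension} now apply.
\end{proof}

\subsection{Hyperbolicity}

\begin{prop}\label{prop:hyperbolic}
The manifold $M'$ is hyperbolic.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:blocks}(1), $M'$ is irreducible and Haken. If it were Seifert fibered, then $R_2$ would be horizontal and the blocks would be $I$-bundles over it, contradicting Lemma~\ref{lem:blocks}(3). By \cite{Thu82} it remains to show that every incompressible torus $T\subset M'$ is boundary-parallel.

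Isotope $T$ to meet $R_2$ minimally. By Lemma~\ref{lem:blocks}(2) the intersection is non-empty, so $T$ is cut into incompressible annuli. None of them is parallel into $R_2$, so none is homotopic into $R_2$ relative to its boundary \cite[Section 5]{Wal68}. Thus each lift of each annulus joins two distinct walls.

Let $x$ be a curve of $T\cap R_2$ in the $p$-th component, seen from one side. Seen from the other side it is $\tau(x)$, where $\tau$ is the twist about $\alpha_p$. Let $s$ be a seam crossed by $\alpha_p$, and let $\iota$ denote geometric intersection number. Lemma~\ref{lem:blocks}(3) gives $\iota(x,s)=\iota(\tau(x),s)=0$. The standard inequality \cite[Proposition 3.4]{FM12}
\[
\bigl|\,\iota(\tau(x),s)-\iota(x,\alpha_p)\,\iota(\alpha_p,s)\,\bigr|\le\iota(x,s)
\]
and ($*$) then force $\iota(x,\alpha_p)=0$.

We may therefore isotope $T$ off the supports of the twists and regard it as a torus in $M_2$. Its lifts cross the walls without backtracking. So $T$ is incompressible in $M_2$, and $\pi_1(T)$ has an axis in the tree dual to $R_2$. The curves $T\cap R_2$ are determined up to isotopy by the intersections of $\pi_1(T)$ with the edge groups along this axis. Hence an isotopic torus that also crosses the walls without backtracking meets $R_2$ in the same curves, up to isotopy.

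The JSJ pieces of $M_2$ are the hyperbolic manifold $X$, figure-eight knot exteriors, and one piece $P\times S^1$ in each $E_i$. So $T$ is either boundary-parallel in $M_2$, or isotopic to $y\times S^1\subset E_i$ for a curve $y\subset P$ that does not bound a disk. The torus $y\times S^1$ crosses the walls without backtracking and meets each cap of $E_i$ in $y$. By ($*$), one of these curves cannot be isotoped off $\bigcup\alpha_p$, which is a contradiction.

So $T$ is boundary-parallel in $M_2$. The product region between $T$ and $\partial M_2$ meets $R_2$ in annuli parallel to $\partial R_2$. It therefore contains no $\alpha_p$, and $T$ is boundary-parallel in $M'$ as well.
\end{proof}

\subsection{The cobordism}
Attach copies of $\mathcal E$ to $M\times I$, identifying $D^2\times S^1\subset\partial\mathcal E$ with neighborhoods of the curves $\eta_i\times\{1\}$. The upper boundary becomes $M_1$. Attach further copies in the same way along the curves $\gamma_i$. This gives a cobordism $\mathcal W$ from $M$ to $M_2$, which is a product over $\partial M$.

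The class $\mu$, which is the abelianization in the knot case, vanishes on the $\eta_i$ and the $\gamma_i$. We extend it by zero over the copies of $\mathcal E$. The inclusion $D^2\times S^1\subset\mathcal E$ is a homology equivalence, so $H_*(\mathcal W,M;\Lambda)=0$ by excision.

Each $\alpha_p$ bounds a disk $\mathcal D_p\subset\mathcal W$, the band sum of two copies of $a\times I$. These disks are disjoint. Since $a\times I$ lies in the fiber $F_0\times I$, the disk $\mathcal D_p$ induces on $\alpha_p$ the framing given by $R_2$. Regard a neighborhood of $\mathcal D_p$ as a 2-handle with co-core $\mathcal D_p$, and change the framing of this handle by one. On the upper boundary this performs $\pm1$ surgery on $\alpha_p$ relative to $R_2$, which for the right sign is our Dehn twist.

We obtain a cobordism $\mathcal W'$ from $M$ to $M'$. Framings do not affect homotopy type, so $H_*(\mathcal W',M;\Lambda)=0$. The relative chain complex is finite and free, hence contractible. By duality, $H_*(\mathcal W',M';\Lambda)=0$ as well. Thus $\mathcal W'$ is a homology cobordism, and it identifies the Alexander modules of $M$ and $M'$.

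\begin{proof}[Proof of Theorem~\ref{thm:closed}]
If $b_1(M)>0$, use $\mathcal W'$ together with Propositions~\ref{prop:orderable} and \ref{prop:hyperbolic}. Conversely, a non-trivial finitely generated bi-orderable group maps onto $\Z$, and homology cobordisms preserve $b_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:knots}]
Let $M=E(K)$. It remains to show that $\mathcal W'$ is the exterior of a concordance in the standard $S^3\times I$.

By Lemma~\ref{lem:knotlevel}(2), the $\eta_i$ form an unlink with longitudes $m_i$. When $\mathcal E$ is attached to $S^3\times I$ along $\eta_i$, a neighborhood of the spanning disk of $\eta_i$ fills the slice disk back in. So the result is a boundary connected sum of $S^3\times I$ with 4-balls, which is again $S^3\times I$. In its upper boundary the $\gamma_i$ are parallel to the curves $\partial\Omega_i$, and the same argument applies to them. Hence $\mathcal W$ is the exterior of a concordance in $S^3\times I$.

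We claim that the disks $\mathcal D_p$ are isotopic in $S^3\times I$ to disjoint disks pushed in from the upper boundary. In that 3-sphere, the union of $E_i$ with a neighborhood of $\Omega_i$ is a ball. These balls are disjoint, and the arcs $\delta_p$ run outside them. By Lemma~\ref{lem:knotlevel}(1), each ball contains exactly one copy of $\sigma$, joined to its boundary by the tail. The union of the tail and the complementary ball can be shrunk to a point of $\sigma$. Since $\sigma$ is unknotted, it therefore bounds a disk in its ball whose interior misses the tail.

The disks $a\times I$ are boundary-parallel in distinct 4-ball summands. Pushed-in spanning disks of an unlink are unique up to isotopy relative to the boundary. So the disks $a\times I$ are isotopic to push-ins of the disks just found. Band summing these along the tails and the arcs $\delta_p$ gives disjoint disks in the 3-sphere bounded by the $\alpha_p$. This proves the claim.

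Removing neighborhoods of the $\mathcal D_p$ from $S^3\times I$ thus amounts to attaching 1-handles, and the 2-handles cancel them whatever their framings. So $\mathcal W'$ is the exterior of a concordance in $S^3\times I$ from $K$ to a knot with exterior $M'$. This knot has the same Alexander module as $K$. It is hyperbolic by Proposition~\ref{prop:hyperbolic}, and its group is bi-orderable by Proposition~\ref{prop:orderable}.
\end{proof}

\section{Final remarks}\label{sec:final}

Theorem~\ref{thm:knots} shows that the hypothesis $\deg\Delta_K=2g$ in Theorem~\ref{thm:known}(2) cannot be dropped for any polynomial without a positive real root. Our method needs the commutator subgroup to be the union of a strictly increasing chain, so it does not apply to a finitely generated fiber group. In particular we do not address the conjecture of Johnson and Le \cite{JL25} on the Burau eigenvalues of order-preserving braids, nor the fibered version of Question~\ref{quest:main}.

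\begin{quest}
Is every monic Alexander polynomial with a positive real root realized by a fibered knot with bi-orderable group?
\end{quest}

The hyperbolic knots constructed here are complicated, and it would be interesting to know whether the same phenomenon occurs among small ones.

\begin{quest}
Does the Conway knot, the Kinoshita--Terasaka knot or the pretzel knot $P(-3,5,7)$ have bi-orderable group?
\end{quest}

\end{document}
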